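\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Sharp decay of subsolutions]{Sharp decay of subsolutions of $p$-Laplace equations under Ricci lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which bounds $\ric\geq-(m-1)K(r)$, $K\geq0$, force the bounded nonnegative solutions of $\Delta_pu\geq\Lambda(u)$ outside a compact subset of a complete manifold to vanish at infinity. Neither symmetry of the manifold nor monotonicity of $K$ is assumed. For positive nondecreasing $K$ we prove a Phragm\'en--Lindel\"of alternative whose growth and decay rates are both optimal up to a multiplicative constant. We also remove the rotational symmetry from the Sobolev regularity and compact support theorems of Bianchi, Pigola and Setti.
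\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the way in which a lower bound on the Ricci curvature governs the behavior at infinity of subsolutions of
\begin{equation}\label{eq}
\Delta_pu=\Lambda(u)\quad\text{on }M\setminus\bar\Omega .
\end{equation}
Throughout, $(M,g)$ is a complete, connected, noncompact manifold of dimension $m\geq2$, $\Omega\Subset M$ is a domain, $1<p<+\infty$, and $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. We only ask that
\begin{equation}\label{Lambda}
\Lambda(0)=0,\qquad \Lambda\text{ is continuous and positive on }(0,+\infty).
\end{equation}
By a \emph{subsolution} we always mean a nonnegative $u\in C^0(M\setminus\Omega)\cap W^{1,p}_{\mathrm{loc}}(M\setminus\bar\Omega)$ such that $\Delta_pu\geq\Lambda(u)$ weakly. Continuity in \eqref{Lambda} is no restriction when $\Lambda$ is nondecreasing: one can replace $\Lambda(t)$ by $t^{-1}\int_0^t\Lambda$, which is nondecreasing and lies between $\frac12\Lambda(t/2)$ and $\Lambda(t)$.

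A \emph{model manifold} $\mm^m_\tau$ is $\mathbb R^m$ with a smooth metric of the form $dr^2+\tau(r)^2g_{\mathbb S^{m-1}}$. The main theorem of Bianchi, Pigola and Setti \cite{BiPS} states that, on a model manifold with $\ric\geq-C$, bounded subsolutions tend to zero at infinity, provided $\Lambda$ is nondecreasing and $\liminf_{t\to0+}t^{1-p}\Lambda(t)>0$. Their proof uses the \emph{$p$-Feller property}. This means that, for all smooth $\Omega$ and all $\lambda>0$, the minimal nonnegative solution $h$ of
\begin{equation}\label{hom}
\Delta_pu=\lambda u^{p-1}\quad\text{on }M\setminus\bar\Omega
\end{equation}
with boundary value $1$ tends to zero at infinity. One always has $0<h\leq1$. They establish this property, without symmetry, when a constant lower Ricci bound holds in a uniform integral sense. More is known for $p=2$. Hsu \cite{Hs} proved stochastic completeness and the Feller property when $\ric\geq-G(r)^2$ with $G$ increasing and $1/G\notin L^1(+\infty)$, and the decay of subsolutions then follows from \cite{PiSe,BePS}.

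We consider arbitrary manifolds satisfying
\begin{equation}\label{Ric}
\ric\geq-(m-1)K(r)\,g ,
\end{equation}
where $r$ is the distance from a point $o\in M$ and $K:[0,+\infty)\to[0,+\infty)$ is any smooth function. Let $\sigma$ solve
\[
\sigma''=K\sigma,\qquad\sigma(0)=0,\quad\sigma'(0)=1 .
\]
Our first result identifies all the functions $K$ for which the decay theorem is true.

\begin{theoremA}\label{A}
For given $m$, $p$ and $K$, the following are equivalent.
\begin{itemize}
\item[(i)] The function $\sigma$ satisfies
\begin{equation}\label{test}
\left(\frac{\sigma}{\sigma'}\right)^{\frac1{p-1}}\notin L^1(+\infty).
\end{equation}
\item[(ii)] On every complete $m$-manifold satisfying \eqref{Ric}, and for every $\Lambda$ as in \eqref{Lambda}, each bounded subsolution of \eqref{eq} tends to zero at infinity.
\item[(iii)] Every complete $m$-manifold satisfying \eqref{Ric} is $p$-Feller.
\end{itemize}
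If \eqref{test} fails, a single model manifold violates {\rm(iii)} and violates {\rm(ii)} for every $\Lambda$.
\end{theoremA}

For positive nondecreasing $K$, condition \eqref{test} is equivalent to
\begin{equation}\label{hsu}
K^{-\frac1{2(p-1)}}\notin L^1(+\infty);
\end{equation}
see Corollary \ref{cor-hsu}. Thus $\ric\geq-C(1+r)^{2(p-1)}$ suffices, the exponent cannot be raised, and for $p=2$ we recover Hsu's condition. Without monotonicity, \eqref{hsu} is not sufficient (Remark \ref{spikes}).

One would next like to know how far boundedness can be relaxed, and how fast the decay is. For equation \eqref{hom} and monotone $K$, one function answers both questions.

\begin{theoremA}\label{B}
Assume \eqref{Ric} with $K$ positive and nondecreasing, and let $\lambda>0$. Let $a(t)$ be the positive root of
\[
(p-1)a^p+(m-1)\sqrt{K(t)}\,a^{p-1}=\lambda ,
\]
and set $A(t)=\int_0^ta(s)\,ds$. For every subsolution $u$ of \eqref{hom}, bounded or not, there is $C>0$ such that either
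\[
u\leq Ce^{-A(r)}\ \text{ on }M\setminus\Omega,
\qquad\text{or}\qquad
\max_{\{r=t\}}u\geq C^{-1}e^{A(t)}\ \text{ for all large }t .
\]
Both rates are attained: for each choice of sign, some model manifold satisfying \eqref{Ric} carries a solution of \eqref{hom} lying between two positive multiples of $e^{\pm A(r)}$.
\end{theoremA}

If $K$ is constant, as in \cite{BiPS}, then so is $a$, and $u=o(e^{ar})$ implies $u=O(e^{-ar})$. In the critical case, where $K(t)=t^{2(p-1)}$ for large $t$, the two rates are $r^{\pm\nu}$ with $\nu=(\lambda/(m-1))^{1/(p-1)}$. Related earlier results are the integral growth estimates of \cite{ACR} and, for $p=2$, the pointwise decay estimates of \cite{MSW}, which assume positive spectrum and a lower bound on the volume of unit balls.

The proofs of Theorems \ref{A} and \ref{B} use the maximum principle instead of the $L^p$ theory of \cite{BiPS}. They rest on two ingredients.
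\begin{itemize}
\item[a)] A lower bound for the oscillation of a subsolution across an annulus on which $\sigma$ at most doubles. On such an annulus only an integral of $K$ is under control, and we absorb the curvature by a conformal change of the metric. The idea of trading rough Ricci bounds for Bakry--\'Emery bounds in this way comes from \cite{St,CMT}. Summing over consecutive annuli is an analytic counterpart of Hsu's argument with exit times.
\item[b)] A comparison with radial supersolutions on a cusp. Transplanting these directly to $M$ would require a lower bound on $\Delta r$, which \eqref{Ric} does not give. We replace $r$ by a sup-convolution, a standard device for viscosity solutions \cite{CIL}, with a kernel chosen so that nothing is lost in the constants.
\end{itemize}

The other two main results of \cite{BiPS} also hold without symmetry. The manifold $M$ is called \emph{$p$-stochastically complete} if, for every $\lambda>0$, zero is the only bounded, nonnegative, continuous weak solution of $\Delta_pu\geq\lambda u^{p-1}$ on all of $M$; see \cite{PRS1,MV}. We write $\Omega_\e$ for the $\e$-neighborhood of $\Omega$.

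\begin{theoremA}\label{C}
A complete manifold is $p$-stochastically complete if and only if, for all $\Omega\Subset M$ and $\lambda,\e>0$, every bounded subsolution $u$ of \eqref{hom} lies in $W^{1,p}(M\setminus\bar\Omega_\e)$. In this case $u\in L^{p-1}(M\setminus\bar\Omega)$ and, if $\Omega$ is smooth, $u\leq Ch$ on $M\setminus\Omega_\e$.
\end{theoremA}

In \cite{BiPS} the equivalence is proved for model manifolds and for $p=2$. The general case answers Problem 1 and confirms the comparison with $h$ proposed in Ansatz 3.6 of that paper.

\begin{theoremA}\label{D}
Assume \eqref{Ric} and \eqref{test}. Let $\Lambda$ be nondecreasing and put $F(t)=\int_0^t\Lambda$.
\begin{itemize}
\item[(a)] If $F^{-1/p}\in L^1(0+)$, every bounded subsolution of \eqref{eq} has compact support.
\item[(b)] If $F^{-1/p}\in L^1(+\infty)$, every subsolution of \eqref{eq} is bounded.
\end{itemize}
\end{theoremA}

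In part (a), condition \eqref{test} is necessary by Theorem \ref{A}, and the condition on $F$ is necessary already in $\mathbb R^m$ \cite{PuSeZo}. The corresponding theorem of \cite{BiPS} concerns models with $-\kappa^2\leq\operatorname{Sect}\leq0$ and $\Lambda(t)\geq ct^\xi$ near $0$, with $\xi<p-1$. Further compact support principles, and a priori bounds of the type (b), can be found in \cite{PuRiSe,BMPR}. In particular, \cite[Section 7]{BMPR} treats the Laplacian under Ricci bounds of power type, and observes that the method would extend to $\Delta_p$ if a suitable exhaustion function were available.

\smallskip
The material is arranged in five further sections.

\noindent - Section \ref{sec-basic} contains two elementary forms of the maximum principle.

\noindent - Section \ref{sec-generic} proves the oscillation estimate and Theorem \ref{A}.

\noindent - Section \ref{sec-monotone} proves the comparison with the cusp and Theorem \ref{B}.

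\noindent - Sections \ref{sec-sobolev} and \ref{sec-compact} prove Theorems \ref{C} and \ref{D}, respectively.

\section{Basic facts on subsolutions}\label{sec-basic}

We use the notation
\[
\gamma=\frac1{p-1},\qquad p'=1+\gamma,\qquad\cA(X)=|X|^{p-2}X,\qquad d_z=d(z,\cdot),
\]
and the monotonicity inequality $\langle\cA(X)-\cA(Y),X-Y\rangle\geq0$.

The cut locus is handled by Calabi's trick \cite{Ca}. Let $y\neq z$, and let $z_\alpha$ be the point at distance $\alpha\in(0,d(y,z))$ from $z$ on a minimizing geodesic from $z$ to $y$. Then $\varrho=\alpha+d_{z_\alpha}$ is smooth near $y$, and $\varrho\geq d_z$ with equality at $y$. We call $\varrho$ the \emph{$\alpha$-support function of $d_z$ at $y$}. For a $C^2$ function $\phi$ with $\phi'>0$ we have, near $y$,
\begin{equation}\label{radial}
\Delta_p(\phi\circ\varrho)=\big((\phi')^{p-1}\big)'(\varrho)+\phi'(\varrho)^{p-1}\Delta\varrho .
\end{equation}

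The first lemma is the easy half of the equivalence between weak and viscosity subsolutions; compare \cite{JLM}.

\begin{lemma}\label{touch}
Let $u$ be a subsolution of \eqref{eq}, and let $y\in M\setminus\bar\Omega$ satisfy $u(y)>0$.
\begin{itemize}
\item[(a)] If $\vp$ is $C^2$ near $y$, $\nabla\vp(y)\neq0$, and $u-\vp$ has a local maximum at $y$, then $\Lambda(u(y))\leq\Delta_p\vp(y)$.
\item[(b)] If $c\geq0$ and $u\leq u(y)+(c+o(1))\,d_y^{p'}/p'$ near $y$, then $\Lambda(u(y))\leq mc^{p-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the conclusion fails. In case (a) let $v=\vp-\vp(y)+u(y)+d_y^4$. In case (b) let $v=u(y)+c_1d_y^{p'}/p'$, where $c_1>c$ and $mc_1^{p-1}<\Lambda(u(y))$. Here $\cA(\nabla v)=c_1^{p-1}\nabla(d_y^2/2)$ is smooth near $y$, with divergence $mc_1^{p-1}$ at $y$.

In both cases, on a small closed ball centered at $y$, the field $\cA(\nabla v)$ is $C^1$, $u>0$, $\Delta_pv<\Lambda(u)$, and $u\leq v$ with equality exactly at $y$. For small $\e>0$, the function $\phi=(u-v+\e)_+$ on this ball is nonzero and has compact support in the interior. Testing with it gives the contradiction
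\[
0\leq\int\langle\cA(\nabla u)-\cA(\nabla v),\nabla\phi\rangle\leq\int(\Delta_pv-\Lambda(u))\phi<0 .\qedhere
\]
\end{proof}

From now on we fix $R_0$ with $\bar\Omega\subset B_{R_0}(o)$ and, given a subsolution $u$, we set
\[
\mu(t)=\max_{\{r=t\}}u,\qquad t\geq R_0 .
\]

\begin{lemma}\label{mono}
If $R_0\leq s<t$, then $u\leq\max\{\mu(s),\mu(t)\}$ on $\{s\leq r\leq t\}$. Moreover, either $\mu$ is nonincreasing on $[R_0,+\infty)$, or it is positive and nondecreasing on some half-line.
\end{lemma}

\begin{proof}
By Lemma \ref{touch}(b) with $c=0$, $u$ has no positive local maximum. This gives the first claim. Suppose that $\mu(s)<\mu(t)$ for some $s<t$, and let $t\leq t_1<t_2$. The first claim on $[s,t_1]$ gives $\mu(t_1)\geq\mu(t)>\mu(s)$. On $[s,t_2]$ it then gives $\mu(t_2)\geq\mu(t_1)$.
\end{proof}

\section{Decay and the $p$-Feller property: generic curvature bounds}\label{sec-generic}

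\subsection{The oscillation estimate}
Note that $\sigma$ is convex and $\sigma'\geq1$. Under \eqref{Ric}, the Laplacian comparison theorem gives $\Delta r\leq(m-1)(\sigma'/\sigma)(r)$ on $M\setminus\{o\}$ in the sense of distributions; see \cite[Chapter 2]{PRS2}.

\begin{proposition}\label{osc}
There is $c_0=c_0(m,p)>0$ with the following property. Assume \eqref{Ric}, let $u$ be a subsolution of \eqref{eq}, and let $R_0\leq s<t$ satisfy $\sigma(t)\leq2\sigma(s)$. Suppose that $\mu$ is positive and monotone on $[s,t]$, and that $\Lambda\geq\lambda_0>0$ on the closed interval with endpoints $\mu(s)$ and $\mu(t)$. Then
\[
|\mu(t)-\mu(s)|\geq c_0\lambda_0^\gamma(t-s)^{p'} .
\]
\end{proposition}

\begin{proof}
Replacing $g$ by $L^{-2}g$ replaces $K$, $\sigma$, $\Lambda$ by $L^2K(L\,\cdot)$, $L^{-1}\sigma(L\,\cdot)$, $L^p\Lambda$. Since $p\gamma=p'$, we may assume that $t=s+1$. Below, $C$ denotes constants depending only on $m$ and $p$.

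\smallskip\noindent\emph{Step 1: the conformal factor.}
By convexity, $\sigma'(s+\frac12)\leq2(\sigma(t)-\sigma(s))\leq2\sigma(s)$. Hence
\[
\frac{\sigma'}\sigma\leq2\ \text{ on }[s,s+\tfrac12],\qquad
\int_s^{s+1/2}K\leq\frac1{\sigma(s)}\int_s^{s+1/2}\sigma''\leq2 .
\]
On $U=\{s<r<s+\frac12\}$ define $f_0=\phi(r)$, where $\phi'(\rho)=(m-1)\int_\rho^{s+1/2}K\geq0$. By Laplacian comparison, we have weakly on $U$
\begin{equation}\label{f0}
|\nabla f_0|\leq2(m-1),\qquad\Delta f_0\leq4(m-1)^2-(m-1)K(r).
\end{equation}
Choose $x$ with $r(x)=s+\frac14$ and $u(x)=\mu(s+\frac14)$, and let $B=B_{1/5}(x)\Subset U$. We claim that there is $f\in C_c^\infty(M)$ with $f(x)=0$ and
\begin{equation}\label{f}
|\nabla f|\leq2m,\qquad\Delta f\leq4m^2-(m-1)K(r)\qquad\text{on }B .
\end{equation}

To see this, regard $U$ as an open subset of a closed Riemannian manifold, with heat semigroup $P_\e$. Multiply $f_0$ by a function in $C_c^\infty(U)$ equal to $1$ near $\bar B$. The product $f_1$ is Lipschitz and satisfies $|\nabla f_1|\leq\eta_1$ and $\Delta f_1\leq\eta_2$, where $\eta_1,\eta_2$ are continuous and agree on $\bar B$ with the right-hand sides in \eqref{f0}. Then $\Delta P_\e f_1\leq P_\e\eta_2$. The standard gradient estimate gives $|\nabla P_\e f_1|\leq e^{k\e}P_\e\eta_1$, where $-k$ is a lower Ricci bound for the closed manifold. Since $P_\e\eta_i\to\eta_i$ uniformly, $P_\e f_1$ satisfies \eqref{f} for small $\e$. It remains to subtract a constant and to cut off outside $\bar B$.

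\smallskip\noindent\emph{Step 2: the barrier.}
The metric $\tilde g=e^{2f}g$ is complete, and $|f|\leq m$ on $B$. We mark its geometric quantities with a tilde. The transformation rules are
\begin{align*}
\widetilde{\ric}&=\ric-(m-2)(\hess f-df\otimes df)-\big(\Delta f+(m-2)|\nabla f|^2\big)g,\\
\widetilde{\hess}f&=\hess f-2\,df\otimes df+|\nabla f|^2g .
\end{align*}
Together with \eqref{Ric} and \eqref{f}, they give on $B$
\begin{equation}\label{BE}
\widetilde{\ric}+(m-2)\widetilde{\hess}f=\ric-(\Delta f)g-(m-2)\,df\otimes df\geq-C\tilde g .
\end{equation}
Let $E$ be the closed $\tilde g$-ball with center $x$ and radius $\rho_0=e^{-m}/10$. It is contained in $B$.

Let $y\in E\setminus\{x\}$, put $\alpha=\tilde d(x,y)/2$, and let $\varrho$ be the $\alpha$-support function of $\tilde d_x$ at $y$, in the metric $\tilde g$. Let $\xi:[0,\alpha]\to E$ be the second half of the geodesic from $x$ to $y$ used to define $\varrho$. We argue as in the mean curvature comparison of \cite{WW}. The second variation formula and \eqref{BE} give
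\begin{align*}
\tilde\Delta\varrho(y)&\leq\frac{m-1}\alpha-\int_0^\alpha\frac{\theta^2}{\alpha^2}\,\widetilde{\ric}(\xi',\xi')\,d\theta\\
&\leq\frac{m-1}\alpha+C\alpha+(m-2)\int_0^\alpha\frac{\theta^2}{\alpha^2}(f\circ\xi)''\,d\theta\leq\frac{m-1}\alpha+C .
\end{align*}
In the last step we integrated by parts and used $|(f\circ\xi)'|\leq C$. Now $|\nabla\varrho|=e^f$, so that $\cA(\nabla(\varrho^{p'}/p'))=\varrho\,e^{(p-2)f}\nabla\varrho$. Also $\Delta\varrho=e^{2f}\tilde\Delta\varrho-(m-2)\langle\nabla f,\nabla\varrho\rangle$. Since $\varrho(y)=2\alpha$, at $y$ we obtain
\begin{equation}\label{barrier}
\Delta_p\Big(\frac{\varrho^{p'}}{p'}\Big)=e^{pf}(1+\varrho\tilde\Delta\varrho)+(p-m)\varrho\,e^{(p-2)f}\langle\nabla f,\nabla\varrho\rangle\leq C_1 ,
\end{equation}
where $C_1=C_1(m,p)$. We may take $C_1\geq m$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $c=(\lambda_0/(2C_1))^\gamma$, and let $y$ maximize $u-c\,\tilde d_x^{\,p'}/p'$ on $E$. By the monotonicity of $\mu$ and Lemma \ref{mono},
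\[
\min\{\mu(s),\mu(t)\}\leq u(x)\leq u(y)\leq\max\{\mu(s),\mu(t)\},
\]
so $\Lambda(u(y))\geq\lambda_0$. If $0<\tilde d_x(y)<\rho_0$, then $u-c\varrho^{p'}/p'$ has a local maximum at $y$. Lemma \ref{touch}(a) and \eqref{barrier} then give $\lambda_0\leq C_1c^{p-1}=\lambda_0/2$, which is absurd. If $y=x$, Lemma \ref{touch}(b) gives the same contradiction, because $f(x)=0$ implies $\tilde d_x=(1+o(1))d_x$ near $x$. Hence $\tilde d_x(y)=\rho_0$, and
\[
|\mu(t)-\mu(s)|\geq u(y)-u(x)\geq c\rho_0^{p'}/p' .\qedhere
\]
\end{proof}

\subsection{Sufficiency of the integral condition}
For integers $k\geq0$ define $r_k$ by $\sigma(r_k)=2^k$, and put $L_k=r_{k+1}-r_k$.

\begin{lemma}\label{sum}
Condition \eqref{test} implies $\sum_kL_k^{p'}=+\infty$.
\end{lemma}

\begin{proof}
On $[r_{k+1},r_{k+2}]$, convexity gives $\sigma'\geq2^k/L_k$. Therefore $L_{k+1}\leq2L_k$, and $\sigma/\sigma'\leq4L_k$ on this interval. Thus $\int_{r_{k+1}}^{r_{k+2}}(\sigma/\sigma')^\gamma\leq2\cdot4^\gamma L_k^{p'}$.
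\end{proof}

\begin{theorem}\label{dichotomy}
Assume \eqref{Ric} and \eqref{test}. For every subsolution of \eqref{eq}, either $\mu(t)\to0$ or $\mu(t)\to+\infty$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
By Lemma \ref{mono}, $\mu$ is eventually monotone, so it has a limit $\mu_\infty$. Suppose that $0<\mu_\infty<+\infty$, and let $\lambda_0>0$ be the minimum of $\Lambda$ on $[\mu_\infty/2,2\mu_\infty]$. For large $n$, Proposition \ref{osc} gives
\[
c_0\lambda_0^\gamma\sum_{k\geq n}L_k^{p'}\leq\sum_{k\geq n}|\mu(r_{k+1})-\mu(r_k)|=|\mu_\infty-\mu(r_n)|<+\infty .
\]
This contradicts Lemma \ref{sum}.
\end{proof}

\subsection{Necessity: the cusp model}
Set
\[
\omega(t)=\sigma(t)\int_t^{+\infty}\frac{ds}{\sigma(s)^2}.
\]
This function solves $\omega''=K\omega$, extends smoothly to $t=0$ with $\omega(0)=1$, and satisfies $(\sigma/\omega)'=\omega^{-2}$. Since $\sigma'$ is nondecreasing, $0<\omega\leq1/\sigma'\leq1$. Being convex and bounded, $\omega$ is nonincreasing and has bounded derivative. We also have
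\begin{equation}\label{wronski}
\frac{\sigma(t)}{\sigma'(t)}\geq\sigma(t)\omega(t)=\omega(t)^2\int_0^t\frac{ds}{\omega(s)^2}.
\end{equation}
Recall that the Ricci tensor of $\mm^m_\tau$ has the eigenvalues
\begin{equation}\label{eigen}
-(m-1)\frac{\tau''}\tau\qquad\text{and}\qquad-\frac{\tau''}\tau+(m-2)\frac{1-(\tau')^2}{\tau^2}.
\end{equation}

\begin{lemma}\label{cusp}
There is a model manifold $\mm^m_\tau$ satisfying \eqref{Ric} such that $\tau$ is a positive multiple of $\omega$ near $+\infty$.
\end{lemma}

\begin{proof}
Choose $\e>0$ with $\e|\omega'|\leq1$. Let $N$ be smooth and concave on $[0,+\infty)$, with $N(x)=x$ for $x\leq\frac12$ and $N(x)=1$ for $x\geq2$. Then $N'$ and $N-xN'$ take values in $[0,1]$. Put $x=t/(\e\omega(t))$ and $\tau=\e\omega N(x)$. Then $\tau(t)=t$ near $0$, and $\tau=\e\omega$ near $+\infty$. Moreover,
\[
\tau'=N'+(N-xN')\e\omega'\in[-1,1],\qquad
\tau''=(N-xN')\e K\omega+\e\omega N''(x')^2\leq K\tau .
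\]
Now \eqref{Ric} follows from \eqref{eigen}.
\end{proof}

We call this manifold the \emph{cusp model} of $K$.

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{dichotomy} shows that (i) implies (ii). Applying (ii) to $h$ gives (iii). It remains to assume that $(\sigma/\sigma')^\gamma\in L^1(+\infty)$ and to prove the last assertion of the theorem for the cusp model.

By \eqref{wronski}, if $s<t$ and $\omega(t)\geq\omega(s)/2$, then $\sigma(t)/\sigma'(t)\geq(t-s)/4$. This shows first that $\omega\to0$, since otherwise $\sigma/\sigma'$ would tend to $+\infty$. Define $t_k$ by $\omega(t_k)=2^{-k}$, and put $T_k=t_{k+1}-t_k$. Using the same inequality on each interval $[t_k,t_{k+1}]$, with $s=t_k$, we get $\sum_kT_k^{p'}<+\infty$. For $t\in[t_k,t_{k+1}]$,
\[
Q(t):=\int_t^{+\infty}\Big(\frac{\omega(s)}{\omega(t)}\Big)^{m-1}ds\leq\int_t^{+\infty}\frac{\omega(s)}{\omega(t)}\,ds\leq2\sum_{j\geq0}2^{-j}T_{k+j}=:Q_k .
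\]
Since $T_k\leq Q_k$, Minkowski's inequality yields
\[
\int_0^{+\infty}Q^\gamma\leq\sum_kQ_k^{p'}\leq4^{p'}\sum_kT_k^{p'}<+\infty .
\]

Given $\Lambda$, let $c=(\max_{[1,2]}\Lambda)^\gamma$ and $u=1+c\int_r^{+\infty}Q^\gamma$. Outside a large ball of the cusp model we have $1\leq u\leq2$ and
\[
\Delta_pu=-c^{p-1}\omega^{1-m}(\omega^{m-1}Q)'=c^{p-1}\geq\Lambda(u).
\]
So (ii) fails. Finally, by \cite[Theorem 2.4]{BiPS}, a model with $\tau^{-(m-1)\gamma}\notin L^1(+\infty)$ and $(\tau^{1-m}\int_r^{+\infty}\tau^{m-1})^\gamma\in L^1(+\infty)$ is not $p$-Feller. Both conditions hold here, so (iii) fails too.
\end{proof}

\begin{remark}\label{spikes}
Condition \eqref{hsu} does not detect thin spikes of $K$. Let $s_k=\sum_{i\leq k}1/i$. If $K\geq n^2$ on $[s_k-\e,s_k]$, then $(\sigma'/\sigma)(s_k)\geq n\tanh(n\e)$. We can therefore choose a smooth $K\geq1$, equal to $1$ outside a set of finite measure, with $(\sigma/\sigma')(s_k)\leq1/k$ for all $k$. Since $(\sigma/\sigma')'\leq1$, we get $\sigma/\sigma'\leq2/k$ on $[s_k,s_{k+1}]$. Thus, for every $p$, \eqref{hsu} holds and \eqref{test} fails.
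\end{remark}

\section{Global comparisons and sharp rates: monotone curvature bounds}\label{sec-monotone}

In this section \eqref{Ric} holds with $K$ positive and nondecreasing. We set
\[
G=\sqrt K,\qquad\kappa=G(0),\qquad\psi=-\omega'/\omega\geq0 .
\]
Then $\psi'=\psi^2-K$, and
\begin{equation}\label{psi}
\psi\geq G\geq\kappa,\qquad\psi'\geq0 .
\end{equation}
Indeed, $\psi(t_0)<G(t_0)$ would force $\psi'\leq\psi(t_0)^2-K(t_0)<0$ on $[t_0,+\infty)$, which is incompatible with $\psi\geq0$.

\subsection{Comparing with the cusp}

\begin{lemma}\label{lap}
Suppose that $y\neq z$ is not in the cut locus of $z$. If $D=d(y,z)$ and $\beta\geq r(y)$, then
\[
\Delta d_z(y)\leq(m-1)\big(\psi(\beta)-\kappa+\kappa\coth(\kappa D)\big).
\]
\end{lemma}

\begin{proof}
On $[0,D]$ let $j(s)$ be the multiple of $\omega(\beta+s)e^{\kappa s}\sinh(\kappa(D-s))$ with $j(0)=1$. Then $-j'/j=\psi(\beta+s)+\vartheta(s)$, where $\vartheta(s)=\kappa\coth(\kappa(D-s))-\kappa>0$. Since $\vartheta'=\vartheta^2+2\kappa\vartheta$, \eqref{psi} gives
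\[
j''/j=K(\beta+s)+2(\psi(\beta+s)-\kappa)\vartheta(s)\geq K(\beta+s).
\]
At distance $s$ from $y$ along the minimizing geodesic to $z$ we have $r\leq\beta+s$, hence $\ric\geq-(m-1)K(\beta+s)$. As $j(D)=0$, the second variation formula yields
\[
\frac{\Delta d_z(y)}{m-1}\leq\int_0^D\big((j')^2+K(\beta+s)j^2\big)\,ds\leq\int_0^D(jj')'\,ds=-j'(0).\qedhere
\]
\end{proof}

The kernel of our sup-convolution is the function $\Phi$ defined by
\[
q(t)=\frac{(m-1)\kappa}{\sinh^{m-1}(\kappa t)}\int_0^t\sinh^{m-1}(\kappa s)\,ds,\qquad\Phi(t)=\int_0^tq^\gamma .
\]
We have $q(t)\sim(m-1)\kappa t/m$ as $t\to0$, and
\[
0<1-q(t)=\frac{(m-1)\kappa}{\sinh^{m-1}(\kappa t)}\int_0^t\sinh^{m-2}(\kappa s)\,e^{-\kappa s}\,ds\leq\frac{m-1}{\sinh(\kappa t)} .
\]
Consequently
\begin{equation}\label{delta}
\delta:=\int_0^{+\infty}(1-q^\gamma)<+\infty,\qquad t-\delta\leq\Phi(t)\leq t .
\end{equation}
The number $\kappa\delta$ depends only on $m$ and $p$. Since $q'+(m-1)\kappa\coth(\kappa t)\,q=(m-1)\kappa$ and $q<1$, we also have
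\begin{equation}\label{q}
q'(t)+(m-1)\big(x-\kappa+\kappa\coth(\kappa t)\big)q(t)\leq(m-1)x\qquad\text{for }x\geq\kappa,\ t>0 .
\end{equation}

The next theorem shows that the cusp is extremal, up to a shift by $\delta$ in the boundary condition. Near infinity, the left-hand side of \eqref{super} is the $p$-Laplacian of $H(r)$ on the cusp model.

\begin{theorem}\label{comparison}
Let $\Lambda$ be nondecreasing and $R\geq R_0$. Let $H\in C^2([R,+\infty))$ satisfy $H>0$, $H'<0$, $H''\geq0$ and
\begin{equation}\label{super}
(p-1)|H'|^{p-2}H''+(m-1)\psi|H'|^{p-1}\leq\Lambda(H).
\end{equation}
If a subsolution $u$ of \eqref{eq} tends to zero at infinity and $\mu(R)\leq H(R+\delta)$, then $u\leq H(r)$ on $\{r\geq R\}$.
\end{theorem}

\begin{proof}
Suppose that $u(x_0)>H(r(x_0))$ at a point with $r(x_0)\geq R$. Fix $\e\in(0,1)$ so small that $H_\e=(1-\e)H+\e H(R)\geq H$ still satisfies $u(x_0)>H_\e(r(x_0))$. Then fix $T>r(x_0)$ with $\mu(T)<\e H(R)$, and define
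\[
b(y)=\max_{r(z)\leq T}\big\{r(z)-\Phi(d(y,z))\big\}.
\]
The function $b$ is continuous. The choice $z=y$, the triangle inequality and \eqref{delta} show that $r\leq b\leq r+\delta$ on $\{r\leq T\}$.

Hence $u-H_\e(b)$ is positive at $x_0$ and nonpositive on $\{r=R\}\cup\{r=T\}$. Its maximum over $\{R\leq r\leq T\}$ is thus positive and attained at a point $y$ with $R<r(y)<T$. Put $\beta=b(y)\geq r(y)$, and let $z$ realize the maximum defining $b(y)$. Since $b\geq r(z)-\Phi(d_z)$, with equality at $y$, the function
\[
u-H_\e\big(r(z)-\Phi(d_z)\big)
\]
has a local maximum at $y$. We claim that
\begin{equation}\label{claim}
\Lambda(u(y))\leq(1-\e)^{p-1}\Lambda(H(\beta)).
\end{equation}
This is impossible, because $u(y)>H(\beta)>0$ and $\Lambda$ is nondecreasing. So it suffices to prove \eqref{claim}. Below, the derivatives of $H$ are evaluated at $\beta$.

\smallskip\noindent\emph{Case 1: $z=y$.}
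By the behavior of $q$ at $0$, Lemma \ref{touch}(b) applies with $c=(1-\e)|H'|((m-1)\kappa/m)^\gamma$. It gives
\[
\Lambda(u(y))\leq(1-\e)^{p-1}(m-1)\kappa|H'|^{p-1}.
\]
Now \eqref{claim} follows from \eqref{psi}, \eqref{super} and $H''\geq0$.

\smallskip\noindent\emph{Case 2: $D=d(y,z)>0$.}
The local maximum persists when $d_z$ is replaced by its $\alpha$-support function $\varrho$ at $y$. By Lemma \ref{touch}(a) and \eqref{radial},
\[
\frac{\Lambda(u(y))}{(1-\e)^{p-1}}\leq(p-1)|H'|^{p-2}H''q(D)^{p'}+|H'|^{p-1}\big(q'(D)+q(D)\Delta\varrho(y)\big).
\]
Estimate $\Delta\varrho(y)$ by Lemma \ref{lap}, with $D-\alpha$ in place of $D$, and let $\alpha\to0$. By \eqref{q} with $x=\psi(\beta)$, the last bracket may then be replaced by $(m-1)\psi(\beta)$. Since $q<1$ and $H''\geq0$, \eqref{super} gives \eqref{claim}.
\end{proof}

\subsection{Radial solutions}
Fix $\lambda>0$. Put $P(x,s)=(p-1)s^p+(m-1)xs^{p-1}$ and, for $x>0$, let $\mathfrak a(x)$ be the positive root of $P(x,\cdot)=\lambda$. The function $\mathfrak a$ is smooth, bounded and decreasing, and $a=\mathfrak a(G)$.

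\begin{lemma}\label{L1}
Let $\zeta,\eta$ be positive $C^1$ functions on a half-line such that
\[
\zeta'=|\zeta^2-K|,\qquad-(\eta^{p-1})'=|P(\zeta,\eta)-\lambda| .
\]
Then $\eta-a\in L^1(+\infty)$.
\end{lemma}

\begin{proof}
The functions $\eta$ and $\mathfrak a$ are bounded. For $0<s_1\leq s_2$ in a bounded range,
\begin{equation}\label{elem}
s_2-s_1\leq C\big(1-(s_1/s_2)^{p-1}\big).
\end{equation}
Since $P(x,s)/s^{p-1}$ increases with $s$, we have $(s_1/s_2)^{p-1}\geq P(x,s_1)/P(x,s_2)$. Take $x=\zeta$ and $\{s_1,s_2\}=\{\eta,\mathfrak a(\zeta)\}$, so that $P(x,s_2)\geq\lambda$. Then \eqref{elem} gives
\[
|\eta-\mathfrak a(\zeta)|\leq\frac C\lambda|P(\zeta,\eta)-\lambda|=-\frac C\lambda(\eta^{p-1})'\in L^1(+\infty).
\]
Next, $(m-1)x\,\mathfrak a(x)^{p-1}=\lambda-(p-1)\mathfrak a(x)^p$ increases with $x$. Hence $(\mathfrak a(x_2)/\mathfrak a(x_1))^{p-1}\geq x_1/x_2$ for $x_1\leq x_2$, and \eqref{elem} gives
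\[
|\mathfrak a(\zeta)-\mathfrak a(G)|\leq C\frac{|\zeta-G|}{\max\{\zeta,G\}}\leq C\frac{|\zeta^2-K|}{\zeta^2}=C\frac{\zeta'}{\zeta^2}\in L^1(+\infty).\qedhere
\]
\end{proof}

We write $f_1\asymp f_2$ when $f_1/f_2$ lies between two positive constants.

\begin{proposition}\label{examples}
{\rm(a)} There is $H\in C^2([0,+\infty))$ with $H>0$, $H'<0$, $H''\geq0$ and $H\asymp e^{-A}$ which satisfies \eqref{super} with equality for $\Lambda(t)=\lambda t^{p-1}$. In particular, $H(r)$ solves \eqref{hom} outside a ball of the cusp model.

{\rm(b)} Some model manifold satisfying \eqref{Ric} carries, outside a ball, a solution $u\asymp e^{A(r)}$ of \eqref{hom}.
\end{proposition}

\begin{proof}
(a) For $w>0$, the function $H=\exp(-\int_0^tw^\gamma)$ gives equality in \eqref{super} precisely when
\begin{equation}\label{riccati}
w'=(p-1)|w|^{p'}+(m-1)\psi w-\lambda=P(\psi,w^\gamma)-\lambda .
\end{equation}
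Solve this equation backwards from $w_T(T)=0$, so that $w_T'(T)=-\lambda$. As long as $w_T\geq0$,
\[
w_T''-\big(pw_T^\gamma+(m-1)\psi\big)w_T'=(m-1)\psi'w_T\geq0 .
\]
Hence $w_T'<0$ and $w_T>0$ to the left of $T$. By \eqref{riccati}, $(p-1)w_T^{p'}<\lambda$, so $w_T$ exists on $[0,T]$ and is bounded independently of $T$.

Along a sequence $T\to+\infty$, the $w_T$ converge locally uniformly to a nonincreasing solution $w\geq0$ on $[0,+\infty)$. It is positive, because $w'=-\lambda$ at any zero. With $\eta=w^\gamma$ we have $H''=(\eta^2-\eta')H>0$. Lemma \ref{L1} with $\zeta=\psi$ gives $H\asymp e^{-A}$.

(b) Let $R=2/\kappa$, and let $0\leq\chi\leq1$ be smooth, with $\chi=0$ on $[0,1/\kappa]$ and $\chi=1$ on $[R,+\infty)$. Solve $\tau''=\chi K\tau$ with $\tau(0)=0$ and $\tau'(0)=1$, and put $\zeta=\tau'/\tau>0$. Then $\zeta(1/\kappa)=\kappa$ and $\zeta'\leq G^2-\zeta^2$. Since $G$ is nondecreasing, $\zeta\leq G$ on $[1/\kappa,+\infty)$. The model $\mm^m_\tau$ is flat on $\{r\leq1/\kappa\}$, and by \eqref{eigen} it satisfies \eqref{Ric} everywhere. Moreover, $\zeta'=K-\zeta^2\geq0$ on $[R,+\infty)$.

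On this half-line solve $w'=\lambda-P(\zeta,w^\gamma)$ with $w(R)=\mathfrak a(\zeta(R))^{p-1}$. The solution stays positive, because $w'=\lambda$ at any zero. Also $w'(R)=0$ and
\[
w''+\big(pw^\gamma+(m-1)\zeta\big)w'=-(m-1)\zeta'w\leq0 ,
\]
so $w$ is nonincreasing and exists for all $t\geq R$. By \eqref{radial}, $u=\exp(\int_R^rw^\gamma)$ solves \eqref{hom} on $\{r>R\}$. Lemma \ref{L1} gives $u\asymp e^{A(r)}$.
\end{proof}

\begin{corollary}\label{cor-hsu}
Each of \eqref{test} and \eqref{hsu} is equivalent to the unboundedness of $A$.
\end{corollary}

\begin{proof}
We have $a^{p-1}=\lambda/((m-1)G+(p-1)a)$, with $a$ bounded and $G\geq\kappa$. So $a\asymp G^{-\gamma}$, and \eqref{hsu} holds exactly when $A$ is unbounded. Sturm comparison on $[0,t]$ gives $(\sigma'/\sigma)(t)\leq G(t)\coth(G(t)t)\leq G(t)\coth(\kappa t)$, so \eqref{hsu} implies \eqref{test}. If $A$ is bounded, the solution in Proposition \ref{examples}(a) is bounded and does not tend to zero. Then \eqref{test} fails by Theorem \ref{A}.
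\end{proof}

\subsection{The Phragm\'en--Lindel\"of alternative}

\begin{proof}[Proof of Theorem \ref{B}]
Both rates are attained, by Proposition \ref{examples}. Let $u$ be a subsolution of \eqref{hom}.

\smallskip\noindent\emph{Case 1: $\mu$ is nonincreasing.}
Then $u$ is bounded, which settles the matter if $A$ is bounded. Otherwise $u$ tends to zero at infinity, by Corollary \ref{cor-hsu} and Theorem \ref{A}. Apply Theorem \ref{comparison} to a large multiple of the function $H$ of Proposition \ref{examples}(a). This gives $u\leq Ce^{-A(r)}$ on $\{r\geq R_0\}$, and hence on $M\setminus\Omega$ after increasing $C$.

\smallskip\noindent\emph{Case 2: $\mu(s_1)<\mu(s_2)$ for some $R_0\leq s_1<s_2$.}
Let $w=a^{p-1}q$ and $V(t)=\exp(\int_0^tw^\gamma)$. By \eqref{delta}, $V\geq e^{A-a(0)\delta}$. Choose $\e>0$ with $\mu(s_1)+\e V(s_2)<\mu(s_2)$. We show that $\mu(T)>\e V(T)$ for every $T>s_2$, which completes the proof.

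If this fails for some $T$, then $u-\mu(s_1)-\e V(r)$ has a positive local maximum at a point $y$ with $s_1<t:=r(y)<T$. Let $\varrho$ be the $\alpha$-support function of $r$ at $y$. From now on all functions of one variable are evaluated at $t$. Since $\ric\geq-(m-1)G^2$ on $\{r\leq t\}$, we have $\Delta\varrho(y)\leq(m-1)G\coth(G(t-\alpha))$. Apply Lemma \ref{touch}(a) and \eqref{radial} to $\e V(\varrho)$, and let $\alpha\to0$. We get
\[
\lambda u(y)^{p-1}\leq(\e V)^{p-1}\big[(p-1)w^{p'}+w'+(m-1)G\coth(Gt)\,w\big].
\]
The function $x\mapsto x\coth(xt)-x$ is decreasing, so $G\coth(Gt)\leq G-\kappa+\kappa\coth(\kappa t)$. Also $w'\leq a^{p-1}q'$ and $w^{p'}\leq a^p$. By \eqref{q} with $x=G$, the square bracket is at most $P(G,a)=\lambda$. Thus $u(y)\leq\e V(t)$, contradicting the positivity of the maximum.
\end{proof}

\begin{remark}
Theorem \ref{B} is false for general positive $K$. For the function $K$ of Remark \ref{spikes}, $A$ grows linearly, while the cusp model carries a bounded subsolution that does not tend to zero. We do not know whether a comparison with the cusp as precise as Theorem \ref{comparison} holds for nonmonotone $K$ with $\inf K>0$.
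\end{remark}

\section{Global Sobolev regularity}\label{sec-sobolev}

No curvature assumption is made in this section. The next proof combines a test function of Kato type with the usual exhaustion procedure behind the Khas'minskii condition; for the latter, compare \cite{PRS1,MV}.

\begin{proposition}\label{flux}
Let $M$ be $p$-stochastically complete, and let $u$ be a bounded subsolution of \eqref{hom}. Let $0\leq\chi\leq1$ be smooth, equal to $0$ near $\bar\Omega$ and to $1$ outside a compact set. Then
\[
\lambda\int\chi u^{p-1}\leq\int|\nabla\chi|\,|\nabla u|^{p-1}<+\infty .
\]
\end{proposition}

\begin{proof}
Let $\{D_n\}$ be an exhaustion of $M$ by smooth relatively compact domains containing $\bar\Omega$ and the support of $\nabla\chi$. Put $S=1+\sup u$. Minimizing $\int_{D_n}(|\nabla v|^p+\lambda|v|^p)$ with boundary value $S$, we obtain a solution $0\leq v_n\leq S$ of $\Delta_pv_n=\lambda v_n^{p-1}$ on $D_n$. By \cite{To,Li}, $v_n\in C^1(\bar D_n)$, and the gradients of the $v_n$ are uniformly bounded and uniformly H\"older continuous on compact sets. A subsequence therefore converges in $C^1_{\mathrm{loc}}$ to a bounded nonnegative solution on $M$. By $p$-stochastic completeness, the limit is zero.

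For $\e>0$, the function $\phi=\chi\min\{1,(u-v_n)_+/\e\}$ has compact support in $D_n\setminus\bar\Omega$. Test the inequality for $u$ and the equation for $v_n$ with $\phi$. By the monotonicity of $\cA$,
\begin{align*}
\lambda\int_{D_n}(u^{p-1}-v_n^{p-1})\phi&\leq-\int_{D_n}\langle\cA(\nabla u)-\cA(\nabla v_n),\nabla\phi\rangle\\
&\leq\int|\nabla\chi|\big(|\nabla u|^{p-1}+|\nabla v_n|^{p-1}\big).
\end{align*}
As $\e\to0$, the left-hand side tends to $\lambda\int_{D_n}\chi(u^{p-1}-v_n^{p-1})_+$. Let $n\to+\infty$ along the subsequence and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $M$ be $p$-stochastically complete. By Proposition \ref{flux}, a bounded subsolution $u$ of \eqref{hom} lies in $L^{p-1}(M\setminus\bar\Omega)$, hence in $L^p(M\setminus\bar\Omega)$. On any complete manifold, a subsolution of \eqref{hom} in $L^p$ has $|\nabla u|\in L^p(M\setminus\Omega_\e)$ and, for smooth $\Omega$, is bounded by a multiple of $h$ on $M\setminus\Omega_\e$ \cite[Lemma 3.4 and Theorem 3.5]{BiPS}. Conversely, on any complete manifold the stated Sobolev regularity implies $p$-stochastic completeness \cite[Proposition 3.9(b)]{BiPS}.
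\end{proof}

\section{Compact support property}\label{sec-compact}

Proposition \ref{osc} applies to every subinterval of $[r_k,r_{k+1}]$. We can therefore decompose according to the size of $u$ as well as the size of $\sigma$.

\begin{proof}[Proof of Theorem \ref{D}]
Let $u$ be a subsolution whose support is not compact. By Lemma \ref{mono}, $\mu$ is positive and monotone on $[r_n,+\infty)$ for some $n$ with $r_n\geq R_0$. The sets
\[
J_j=\{t\geq r_n:\ 2^j<\mu(t)\leq2^{j+1}\},\qquad j\in\mathbb Z,
\]
are intervals, possibly empty or reduced to a point, and they partition this half-line. For $k\geq n$ let $L_{jk}$ be the length of $J_j\cap[r_k,r_{k+1}]$, so that $L_k=\sum_jL_{jk}$.

Apply Proposition \ref{osc}, with $\lambda_0=\Lambda(2^j)$, to compact subintervals of $J_j\cap[r_k,r_{k+1}]$, and sum over $k$. The total variation of $\mu$ on $J_j$ is at most $2^j$, so
\[
c_0\Lambda(2^j)^\gamma\sum_{k\geq n}L_{jk}^{p'}\leq2^j .
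\]
Since $\gamma/p'=1/p$ and $F\leq2^j\Lambda(2^j)$ on $[0,2^j]$, it follows that
\[
\Big(\sum_{k\geq n}L_{jk}^{p'}\Big)^{1/p'}\leq C\,2^j\big(2^j\Lambda(2^j)\big)^{-1/p}\leq2C\int_{2^{j-1}}^{2^j}F^{-1/p},
\]
where $C=c_0^{-1/p'}$. Lemma \ref{sum} and Minkowski's inequality now give
\begin{equation}\label{KO}
+\infty=\Big(\sum_{k\geq n}L_k^{p'}\Big)^{1/p'}\leq2C\sum_{j:\,J_j\neq\emptyset}\int_{2^{j-1}}^{2^j}F^{-1/p}.
\end{equation}
If $u$ is bounded, the indices $j$ in \eqref{KO} are bounded above, so $F^{-1/p}\notin L^1(0+)$. This proves (a). If $u$ is unbounded, then $\mu$ is nondecreasing on $[r_n,+\infty)$ and the indices are bounded below, so $F^{-1/p}\notin L^1(+\infty)$. This proves (b).
\end{proof}

\end{document}
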